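\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{propABC}[thmABC]{Proposition}
\newtheorem{corABC}[thmABC]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cO}{\mathscr O}
\DeclareMathOperator{\rH}{H}
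\DeclareMathOperator{\rh}{h}
\DeclareMathOperator{\bFu}{bFu}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Birational Fujita numbers and large $\pi_1$]{Generically large fundamental groups do not improve Fujita's bound for birationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- We show that Lefschetz's theorem on abelian varieties has no birational analogue for the systems $|K_X+mL|$ on varieties with generically large fundamental group. In every dimension $n$ we construct such a variety with a nef and big divisor $L$ for which $|K_X+mL|$ is birational exactly when $m\geq n+2$. For big and globally generated $L$ the optimal bound is $n+1$, and it drops to $2$ on varieties of maximal Albanese dimension.
\end{quotation}

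\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{History and motivation}

Let $L$ be an ample divisor on an abelian variety. Then $L$ has a section, $2L$ is free and $3L$ is very ample, whatever the dimension. This paper asks whether a large fundamental group is enough to produce such dimension-free behavior of the adjoint divisors $K_X+mL$.

For an arbitrary smooth projective variety $X$ of dimension $n$ the bounds have to grow with $n$. Fujita \cite{Fuj87} conjectured that for ample $L$ the divisor $K_X+mL$ is free when $m\geq n+1$ and very ample when $m\geq n+2$. Angehrn and Siu \cite{AS95} proved quadratic bounds for freeness and for the separation of points. In 2026, Han \cite{Han26} obtained a linear bound for freeness, and a proof of the freeness conjecture appeared in the preprint \cite{Ope26}. If $L$ is only nef and big, birationality takes the place of very ampleness, see for instance \cite{EKL95}.

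Dimension-free results are known when the Albanese map is large. If it is finite, then $3(K_X+L)$ is very ample for every nef and big $L$ by Pareschi and Popa \cite[\S5]{PP03}. If it is generically finite and $X$ is of general type, then $|3K_X|$ is birational by Jiang, Lahoz and Tirabassi \cite{JLT13}.

Koll\'ar \cite{Kol95} placed these varieties in a wider class. A variety $X$ has \textbf{generically large algebraic fundamental group} if, for every subvariety $W$ of positive dimension through a very general point, the \'etale fundamental group of the normalization of $W$ has infinite image in that of $X$. For smooth projective varieties this condition is invariant under birational maps and finite \'etale covers, and it holds in the case of maximal Albanese dimension. The first of the three statements about abelian varieties extends to this class.

\begin{thm}[Koll\'ar {\cite[Chapter 16]{Kol95}}]
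\label{thm:kollar}
Let $X$ be a smooth projective variety with generically large algebraic fundamental group, and let $L$ be a big divisor on $X$. Then $\rH^0(X,K_X+L)\neq0$.
\end{thm}

The statement about freeness does not extend, for a classical reason.

\begin{ex}
Let $C$ be a curve of gonality greater than $n$, so that its symmetric product $X=C^{(n)}$ embeds in the Jacobian. For $p\in C$ the divisor $L=p+C^{(n-1)}$ is ample, and $\rH^0(X,K_X+mL)=\bigwedge^n\rH^0(C,K_C+mp)$. For $1\leq m\leq n$ the divisor $np$ fails to impose independent conditions on $|K_C+mp|$. It is therefore a base point of $|K_X+mL|$.
\end{ex}

This failure takes place at special points, while Koll\'ar's condition concerns very general ones. What is left of Lefschetz's theorem is thus the following birational problem.

\begin{ques}
\label{ques:main}
Is there an integer $m$ such that $|K_X+mL|$ is birational for every smooth projective variety $X$ with generically large algebraic fundamental group and every nef and big divisor $L$ on $X$?
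\end{ques}

We do not know of a formulation of this question as a conjecture in print, nor of an earlier lower bound for $m$ that grows with the dimension. We will show that the answer is negative, and that Fujita's value $n+2$ cannot be lowered on this class at all.

\subsection{Birational Fujita numbers}

All varieties are irreducible and defined over $\bC$.

\begin{defi}
Let $L$ be a big divisor on a smooth projective variety $X$. The \textbf{birational Fujita number} $\bFu(X,L)$ is the least $k\geq1$ such that $|K_X+mL|$ maps $X$ birationally onto its image for all $m\geq k$.
\end{defi}

\begin{ex}
\label{ex:curves}
Let $C\to\bP^1$ be a double cover by a curve of positive genus, and let $p$ be a ramification point. Then $\bFu(C,p)=3$ and $\bFu(C,2p)=2$. A principally polarized abelian variety has $\bFu(A,\Theta)=3$ in every dimension.
\end{ex}

\subsection{Varieties with prescribed birational Fujita numbers}

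Our main result realizes every value up to $n+2$ within a single birational class.

\begin{thmABC}[see Theorem~\ref{thm:allvalues}]
\label{thmABC:allvalues}
Let $n\geq1$ and $0\leq\kappa\leq n$. There is a smooth projective variety $X_0$ of dimension $n$ and Kodaira dimension $\kappa$ with the following properties.
\begin{enumerate}
\item[(i)] It is a quotient of a product of curves of positive genus by a free action of a finite group. In particular, it has generically large algebraic fundamental group.
\item[(ii)] For every $1\leq k\leq n+2$ there are a smooth projective birational model $X$ of $X_0$ and a big semiample divisor $L$ on $X$ with $\bFu(X,L)=k$.
\end{enumerate}
One can take $L$ to be globally generated if $k\leq n+1$, and to have $(L^n)=1$ if $k=n+2$.
\end{thmABC}

For $\kappa=0$ the variety $X_0$ is an \'etale quotient of an abelian variety. The proof rests on the following property of $X_0$.

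\begin{propABC}[see Proposition~\ref{prop:doublecover}]
\label{propABC:doublecover}
The variety $X_0$ in Theorem~\ref{thmABC:allvalues} can be chosen to have an involution with rational quotient.
\end{propABC}

Thus there are aspherical projective varieties with degree of irrationality $2$ in all dimensions. By comparison, an abelian variety of dimension $n$ has degree of irrationality at least $n+1$ \cite{AP92}, and a normal finite cover of $\bP^n$ of degree at most $n$ is algebraically simply connected \cite{GL80}. For $n=2$ and $\kappa=0$ our variety is a bielliptic surface, and in this case the proposition is due to Yoshihara \cite{Yos00}. The group acts in the pattern familiar from real Bott manifolds \cite{KM09}.

The divisor $L$ for $k=n+2$ is obtained from a rational map of degree $2$ onto the weighted projective space $\bP(1,\ldots,1,2)$. Finite double covers of this space are classical extremal examples for Fujita's conjecture. Our contribution is to combine this mechanism with a generically large fundamental group.

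For globally generated divisors we also determine the optimal upper bounds.

\begin{thmABC}[see Proposition~\ref{prop:upper} and Theorem~\ref{thm:albanese}]
\label{thmABC:upper}
Let $L$ be a big and globally generated divisor on a smooth projective variety $X$ of dimension $n\geq1$.
\begin{enumerate}
\item[(i)] If $X$ has generically large algebraic fundamental group, then $\bFu(X,L)\leq n+1$.
\item[(ii)] If $X$ has maximal Albanese dimension, then $\bFu(X,L)\leq2$.
\end{enumerate}
Both bounds are attained in every dimension.
\end{thmABC}

The inequality in (i) follows quickly from Theorem~\ref{thm:kollar}, and its sharpness is the case $k=n+1$ of Theorem~\ref{thmABC:allvalues}. In (ii) it is enough that $|L|$ defines a generically finite rational map.

The varieties of Theorem~\ref{thmABC:allvalues} have \'etale covers of maximal Albanese dimension. Combining the two theorems therefore gives the following.

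\begin{corABC}
Question~\ref{ques:main} has a negative answer, even for globally generated divisors on varieties with virtually abelian fundamental group. In every dimension $n$ there is such a pair $(X,L)$ with a finite \'etale cover $\pi\colon\widetilde X\to X$ for which
\[
\bFu(X,L)=n+1\qquad\text{and}\qquad\bFu(\widetilde X,\pi^\ast L)\leq2.
\]
\end{corABC}

We do not settle two neighboring problems. One is Question~\ref{ques:main} for ample $L$, see Remark~\ref{rmk:ample}. The other is whether a dimension-free bound holds for the systems $|m(K_X+L)|$ studied in \cite[Chapter 16]{Kol95}, and for the pluricanonical systems.

\section{Preliminaries on adjoint systems}

\subsection{Adjoint systems as spaces of rational forms}

Let $X$ be a smooth projective variety of dimension $n$. For a divisor $D$ on $X$ we identify $\rH^0(X,K_X+D)$ with
\[
V(D)=\{\varphi\text{ a rational $n$-form on $X$}\ :\ \divi(\varphi)+D\geq0\}\cup\{0\}.
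\]
We write $F(D)\subseteq\bC(X)$ for the field generated over $\bC$ by all ratios of nonzero elements of $V(D)$. The system $|K_X+D|$ is birational if and only if $F(D)=\bC(X)$.

Let $\mu\colon X'\to X$ be a birational morphism from a smooth projective variety. Since $K_{X'/X}$ is effective and exceptional, we have $V(\mu^\ast D)=V(D)$. Also, $D\leq D'$ implies $V(D)\subseteq V(D')$.

\begin{lem}
\label{lem:descent}
Let $g\colon X\to Y$ be a surjective generically finite morphism of smooth projective varieties of dimension $n$. Let $\Delta$ be a $\bQ$-divisor on $Y$ such that $g^\ast\Delta$ is integral, and let $\varphi\neq0$ be a rational $n$-form on $Y$ with $g^\ast\varphi\in V(g^\ast\Delta)$. Then for every prime divisor $T$ on $Y$ we have
\[
\ord_T(\varphi)+1+\ord_T(\Delta)>0.
\]
\end{lem}

\begin{proof}
Choose a prime divisor $E$ on $X$ that dominates $T$, and let $r$ be its ramification index. Then
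\[
0\leq\ord_E(g^\ast\varphi)+\ord_E(g^\ast\Delta)=r\ord_T(\varphi)+(r-1)+r\ord_T(\Delta).
\]
Adding $1$ and dividing by $r$ gives the claim.
\end{proof}

\subsection{Nonvanishing for direct summands}

We will need the following standard application of the Fourier--Mukai transform. Arguments of this kind go back to \cite{Kol95} and \cite{EL97}.

\begin{lem}
\label{lem:summand}
Let $g\colon X\to Y$ be a surjective generically finite morphism of smooth projective varieties, where $Y$ has maximal Albanese dimension. Let $N$ be a nef and big divisor on $Y$, and let $\cF$ be a direct summand of $g_\ast\omega_X$ of positive rank. Then $\rH^0(Y,\cF(N))\neq0$.
\end{lem}

\begin{proof}
Let $a\colon Y\to A$ be the Albanese map. It is generically finite onto its image, so $\cG=a_\ast(\cF(N))$ is a nonzero direct summand of $(ag)_\ast(\omega_X(g^\ast N))$. The divisor $g^\ast N$ is nef and big. By the absolute and relative Kawamata--Viehweg vanishing theorems we obtain
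\[
\rH^i(A,\cG\otimes\alpha)=0\qquad\text{for all $i>0$ and $\alpha\in\Pic^0(A)$.}
\]
Hence $\rh^0(A,\cG\otimes\alpha)=\chi(A,\cG)$ is independent of $\alpha$. If this number were $0$, the Fourier--Mukai transform of $\cG$ would vanish. This is impossible, because the transform is an equivalence \cite{Muk81}.
\end{proof}

\section{Aspherical varieties with an involution with rational quotient}
\label{sec:construction}

\subsection{A free action on a product of curves}

Fix $n\geq1$ and $0\leq\kappa\leq n$. Put $d_j=2$ for $1\leq j\leq\kappa$ and $d_j=1$ for $\kappa<j\leq n$. Choose squarefree polynomials $P_j$ of degree $2d_j$ with $P_j(0)\neq0$, and let $C_j$ be the smooth projective curve with equation
\[
y_j^2=P_j(x_j^2).
\]
It has genus $2d_j-1$, and it carries the commuting involutions
\[
\iota_j(x_j,y_j)=(x_j,-y_j),\qquad\tau_j(x_j,y_j)=(-x_j,-y_j).
\]

On $Z=C_1\times\ldots\times C_n$ we define
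\[
\gamma_j=\iota_j\tau_{j+1}\quad(1\leq j\leq n-1),\qquad\gamma_n=\iota_n,
\]
where each involution acts on the factor given by its index. The $\gamma_j$ are commuting involutions. We set
\[
G=\langle\gamma_1,\ldots,\gamma_{n-1}\rangle,\qquad\widehat G=\langle\gamma_1,\ldots,\gamma_n\rangle,\qquad X_0=Z/G.
\]

\begin{lem}
\label{lem:free}
The group $G$ acts freely on $Z$. The variety $X_0$ is smooth and projective of Kodaira dimension $\kappa$, and it has generically large algebraic fundamental group.
\end{lem}

\begin{proof}
A fixed point of $\tau_j$ would lie over $x_j=0$ or over $x_j=\infty$. The two points over $0$ are distinguished by the sign of $y_j$, and the two points over $\infty$ by the sign of $y_j/x_j^{2d_j}$. Both functions are negated by $\tau_j$. Hence $\tau_j$ has no fixed point.

Now consider a nonempty product of distinct generators of $G$, and let $j\leq n-1$ be the largest index that occurs. The product acts on $C_{j+1}$ as $\tau_{j+1}$, so it has no fixed point on $Z$.

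Thus $Z\to X_0$ is finite \'etale. The remaining assertions follow, since $Z$ has Kodaira dimension $\kappa$ and maximal Albanese dimension.
\end{proof}

\subsection{The field of invariants}

We write $\sigma$ for the automorphism of $X_0$ induced by $\gamma_n$.

\begin{prop}
\label{prop:doublecover}
The automorphism $\sigma$ has order $2$. There are algebraically independent functions $u_1,\ldots,u_n\in\bC(X_0)$ such that
\begin{enumerate}
\item $\bC(X_0)^\sigma=\bC(u_1,\ldots,u_n)$, and
\item all coefficients of the divisor $\divi(u_1)$ on $X_0$ are even.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta_j=y_1y_2\cdots y_j$. For $i<j$ the involution $\gamma_i$ negates two of the factors of $\eta_j$, for $i=j$ it negates one, and for $i>j$ it negates none. Therefore
\begin{equation}
\label{eq:signs}
\gamma_j^\ast\eta_j=-\eta_j,\qquad\gamma_i^\ast\eta_j=\eta_j\quad(i\neq j).
\end{equation}
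In particular $\widehat G$ has order $2^n$, and $\sigma$ has order $2$.

The function $x_1$ is invariant under $\widehat G$. For $1\leq j\leq n-1$ the function $x_{j+1}$ is negated by $\gamma_j$ and fixed by the other generators. Choose $b\in\bC$ with $P_1(b^2)=0$, so that $b\neq0$, and define
\[
u_1=\frac{x_1-b}{x_1+b},\qquad u_{j+1}=x_{j+1}\eta_j\quad(1\leq j\leq n-1).
\]
By \eqref{eq:signs} the field $R=\bC(u_1,\ldots,u_n)$ is contained in $\bC(Z)^{\widehat G}$.

We claim that $\eta_j^2\in R$ for all $j$. Indeed, $x_1\in\bC(u_1)$ gives $\eta_1^2=P_1(x_1^2)\in R$, and the claim follows by induction from
\[
\eta_{j+1}^2=\eta_j^2\cdot P_{j+1}\bigl(u_{j+1}^2/\eta_j^2\bigr).
\]
Moreover $\bC(Z)=R(\eta_1,\ldots,\eta_n)$, because
\[
y_1=\eta_1,\qquad x_{j+1}=u_{j+1}/\eta_j,\qquad y_{j+1}=\eta_{j+1}/\eta_j.
\]
Thus $[\bC(Z):R]\leq2^n=|\widehat G|$. It follows that $R=\bC(Z)^{\widehat G}=\bC(X_0)^\sigma$. This field has transcendence degree $n$, so the $u_j$ are algebraically independent, and (1) is proved.

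Both $b$ and $-b$ are branch points of $x_1\colon C_1\to\bP^1$. Hence the divisor of $u_1$ on $Z$ has even coefficients. Since $Z\to X_0$ is \'etale, this proves (2).
\end{proof}

\section{Divisors with prescribed birational Fujita number}

\subsection{Divisors from weighted projective spaces}

We keep the notation of \S\ref{sec:construction}. Choose positive numbers
\[
c_1\in\tfrac12\bZ,\qquad c_2,\ldots,c_n\in\bZ,\qquad\text{and put}\quad s=\frac1{c_1}+\ldots+\frac1{c_n}.
\]

Consider the toric variety of the lattice simplex with vertices $0,2c_1e_1,\ldots,2c_ne_n$. It is a weighted projective space containing $\bA^n$, on which we take $u_1,\ldots,u_n$ as coordinates. Let $Y$ be a projective toric resolution that is an isomorphism over $\bA^n$. The vertices of the simplex define a morphism
\[
h=(1:u_1^{2c_1}:\ldots:u_n^{2c_n})\colon Y\longrightarrow\bP^n
\]
of degree $\prod_j2c_j$. Let $H\subset\bP^n$ be the hyperplane on which the first homogeneous coordinate vanishes. The effective $\bQ$-divisor $\Delta=\frac12h^\ast H$ is supported outside $\bA^n$.

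By Proposition~\ref{prop:doublecover} we have a $\sigma$-invariant rational map $X_0\dashrightarrow Y$ of degree $2$. Let $X$ be a $\sigma$-equivariant projective resolution of its graph, with projection $g\colon X\to Y$. We define
\[
L=g^\ast\Delta.
\]
The coefficient of $L$ along a prime divisor $E$ of $X$ is
\begin{equation}
\label{eq:coefficient}
\ell_E=\max\{0,\,-c_1\ord_E(u_1),\ldots,-c_n\ord_E(u_n)\}.
\end{equation}

\begin{lem}
\label{lem:L}
The divisor $L$ is integral, effective, $\sigma$-invariant, semiample and big, with $(L^n)=2c_1\cdots c_n$. If $c_1\in\bZ$, then $L$ is globally generated.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:doublecover}, the divisor of $u_1$ on the smooth variety $X_0$ is twice a Cartier divisor. The same then holds on $X$. So $\ord_E(u_1)$ is even for every $E$, and \eqref{eq:coefficient} shows that $L$ is integral and effective. It is $\sigma$-invariant because $g\sigma=g$.

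We have $2L=(hg)^\ast H$, and $hg$ has degree $2^{n+1}c_1\cdots c_n$. This gives semiampleness, bigness and the value of $(L^n)$. If $c_1\in\bZ$, then $1,u_1^{c_1},\ldots,u_n^{c_n}$ are sections of $\cO_X(L)$. They have no common zero, since their squares generate $\cO_X(2L)$.
\end{proof}

\subsection{Invariant adjoint forms}

The involution $\sigma$ acts on rational $n$-forms by pullback. For every $m\geq1$ we obtain a decomposition into eigenspaces
\[
V(mL)=V(mL)^+\oplus V(mL)^-.
\]
We abbreviate $du=du_1\wedge\ldots\wedge du_n$.

\begin{lem}
\label{lem:invariant}
If $m\leq s$, then $V(mL)^+=0$. If $m>s$, then $du\in V(mL)^+$.
\end{lem}

\begin{proof}
A nonzero element of $V(mL)^+$ is the pullback of a form $\varphi=Q\,du$ on $Y$, with $Q\in\bC(u_1,\ldots,u_n)$. We apply Lemma~\ref{lem:descent} to $m\Delta$.

If a prime divisor $T$ of $Y$ meets $\bA^n$, then $\ord_T(\Delta)=\ord_T(du)=0$, and the lemma gives $\ord_T(Q)\geq0$. Hence $Q$ is a polynomial.

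Next let $T$ be the toric divisor whose ray is spanned by $-(1/c_1,\ldots,1/c_n)$. Then $\ord_T$ is the monomial valuation with $\ord_T(u_j)=-\rho/c_j$ for some rational number $\rho>0$. The form $du/(u_1\cdots u_n)$ has a simple pole along $T$. Therefore
\[
\ord_T(Q)\leq0,\qquad\ord_T(du)+1=-\rho s,\qquad\ord_T(\Delta)=\rho.
\]
Lemma~\ref{lem:descent} now yields $\rho(m-s)>0$, which proves the first assertion.

For the second assertion let $m>s$, and let $E$ be a prime divisor of $X$. If $\ell_E=0$, then all $u_j$ are regular along $E$ by \eqref{eq:coefficient}, and so is $du$. Suppose that $\ell_E>0$. The logarithmic form $du/(u_1\cdots u_n)$ has at most a simple pole along $E$, and $\ord_E(u_j)\geq-\ell_E/c_j$ by \eqref{eq:coefficient}. Thus
\[
\ord_E(du)+m\ell_E\geq(m-s)\ell_E-1>-1.
\]
The left hand side is an integer, so it is nonnegative. This shows that $du\in V(mL)$, and $du$ is invariant under $\sigma$.
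\end{proof}

\begin{prop}
\label{prop:threshold}
Assume that $s\geq1$, and let $m\geq1$. Then $|K_X+mL|$ is birational if and only if $m>s$. In particular, $\bFu(X,L)=\lfloor s\rfloor+1$.
\end{prop}

\begin{proof}
Let $m\leq s$. By Lemma~\ref{lem:invariant} every element of $V(mL)$ is negated by $\sigma$. All ratios are therefore invariant, and $F(mL)\subseteq\bC(X)^\sigma\neq\bC(X)$.

Now let $m>s$. By Lemma~\ref{lem:free} and Theorem~\ref{thm:kollar} there is a nonzero form $\psi\in V(L)$. Since $s\geq1$, it lies in $V(L)^-$ by Lemma~\ref{lem:invariant}.

We claim that $(m-1)c_j\geq1$ for all $j$. If $c_j\geq1$, this follows from $m\geq2$. The only other possibility is $j=1$ and $c_1=\frac12$, and then $s\geq2$ forces $m\geq3$. By \eqref{eq:coefficient} each $u_j$ is thus a section of $\cO_X((m-1)L)$. Together with Lemma~\ref{lem:invariant} we find
\[
\psi,\ u_1\psi,\ \ldots,\ u_n\psi,\ du\ \in\ V(mL).
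\]
Hence $F(mL)$ contains $\bC(u_1,\ldots,u_n)=\bC(X)^\sigma$, as well as the function $du/\psi$, which is not invariant under $\sigma$. As $\bC(X)$ has degree $2$ over $\bC(X)^\sigma$, we conclude that $F(mL)=\bC(X)$.
\end{proof}

\subsection{The range of birational Fujita numbers}

We can now prove Theorem~\ref{thmABC:allvalues}, whose part (i) is Lemma~\ref{lem:free}.

\begin{thm}
\label{thm:allvalues}
Let $X_0$ be as in \S\ref{sec:construction}, and let $1\leq k\leq n+2$. There are a smooth projective birational model $X$ of $X_0$ and a big semiample divisor $L$ on $X$ with $\bFu(X,L)=k$. One can take $L$ to be globally generated if $k\leq n+1$, and to have $(L^n)=1$ if $k=n+2$.
\end{thm}

\begin{proof}
For $k=1$ we take $X=X_0$ and a very ample $L$ such that $K_X+L$ is very ample.

For $2\leq k\leq n+1$ we take $c_j=1$ for $j<k$ and $c_j=n$ for $j\geq k$. Then
\[
s=k-1+\frac{n-k+1}{n},
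\]
so that $\lfloor s\rfloor=k-1$.

For $k=n+2$ we take $c_1=\frac12$ and $c_2=\ldots=c_n=1$, which gives $s=n+1$.

In the last two cases the assertions follow from Lemma~\ref{lem:L} and Proposition~\ref{prop:threshold}.
\end{proof}

\begin{rmk}
\label{rmk:ample}
The construction needs the freedom to take $L$ nef and big. Let $n\geq2$ and $c_1=\ldots=c_n=1$. Then $L$ is the pullback of a hyperplane under a morphism $X\to\bP^n$ of degree $2$. If $L$ were ample, this morphism would be finite, and $X$ would be algebraically simply connected by \cite{GL80}.
\end{rmk}

\section{Optimal bounds for globally generated divisors}

In this section we prove Theorem~\ref{thmABC:upper}. Let $L$ be big and globally generated on a smooth projective variety $X$ of dimension $n\geq1$. Then $n+1$ general sections define a surjective generically finite morphism
\[
f\colon X\longrightarrow\bP^n.
\]
After replacing $L$ by a linearly equivalent divisor we have $L=f^\ast H$ for a hyperplane $H$. We denote by $t_1,\ldots,t_n$ affine coordinates on $\bP^n\setminus H$, regarded as functions on $X$. Since $L$ is effective, the fields $F(mL)$ increase with $m$. To bound $\bFu(X,L)$ it is therefore enough to prove birationality for a single value of $m$.

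\subsection{Generically large fundamental groups}

\begin{prop}
\label{prop:upper}
If $X$ has generically large algebraic fundamental group and $L$ is big and globally generated, then $\bFu(X,L)\leq n+1$.
\end{prop}

\begin{proof}
Put $V=V((n+1)L)$ and $F=F((n+1)L)$. By Theorem~\ref{thm:kollar} there is a nonzero form $\psi\in V(L)$. The forms $\psi,t_1\psi,\ldots,t_n\psi$ lie in $V(2L)\subseteq V$, so $F$ contains $\bC(\bP^n)$.

The sheaf $(f_\ast\omega_X)(n+1)$ is $0$-regular by Grauert--Riemenschneider and Kawamata--Viehweg vanishing. Hence it is globally generated \cite[Theorem 1.8.3]{Laz04}. At the generic point of $\bP^n$ this says that $V$ spans the space $\bC(X)\cdot\psi$ of all rational $n$-forms over the field $\bC(\bP^n)$. So the ratios $\varphi/\psi$ with $\varphi\in V$ span $\bC(X)$ over $\bC(\bP^n)$, and $F=\bC(X)$.
\end{proof}

The bound is attained by Theorem~\ref{thm:allvalues} with $k=n+1$.

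\subsection{Maximal Albanese dimension}

Holomorphic $1$-forms supply further elements of $V(2L)$. We use them to show that the image of the adjoint map again has maximal Albanese dimension.

\begin{thm}
\label{thm:albanese}
Let $X$ be a smooth projective variety of maximal Albanese dimension. Let $L$ be a divisor such that the rational map defined by $|L|$ is generically finite onto its image. Then $\bFu(X,L)\leq2$.
\end{thm}

\begin{proof}
We resolve the base locus of $|L|$ and replace $L$ by its moving part. This can only make the spaces $V(mL)$ smaller. We may thus assume that $L=f^\ast H$ as above, and we must show that $F=F(2L)$ equals $\bC(X)$.

Choose holomorphic $1$-forms $\omega_1,\ldots,\omega_n$ on $X$ such that $\omega=\omega_1\wedge\ldots\wedge\omega_n$ is nonzero. The forms $\omega$ and $t_i\omega$ lie in $V(2L)$. Hence $\bC(\bP^n)\subseteq F\subseteq\bC(X)$.

Write
\[
dt_i=\sum_{j=1}^na_{ij}\omega_j\qquad\text{with }a_{ij}\in\bC(X).
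\]
The form $dt_i$ is a global section of $\Omega^1_{\bP^n}(2H)$, so its pullback is a global section of $\Omega^1_X(2L)$. It follows that
\[
a_{ij}\,\omega=\omega_1\wedge\ldots\wedge\omega_{j-1}\wedge dt_i\wedge\omega_{j+1}\wedge\ldots\wedge\omega_n
\]
lies in $V(2L)$. Therefore $a_{ij}\in F$. The matrix $(a_{ij})$ is invertible, since $f$ is generically finite. So every $\omega_j$ is a linear combination of $dt_1,\ldots,dt_n$ with coefficients in $F$.

Choose a smooth projective model $Y$ of $F$ that admits a morphism to $\bP^n$ inducing the inclusion $\bC(\bP^n)\subseteq F$. After blowing up $X$ we may factor $f$ through a generically finite morphism $g\colon X\to Y$. Then $L=g^\ast N$ for a nef and big divisor $N$ on $Y$.

We have shown that $\omega_j=g^\ast\theta_j$ for rational $1$-forms $\theta_j$ on $Y$. The trace of a holomorphic form is holomorphic, and $\Tr_g(\omega_j)=\deg(g)\,\theta_j$. Hence the $\theta_j$ are holomorphic. Their wedge product is nonzero, so $Y$ has maximal Albanese dimension.

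By the definition of $F$ we have $V(2L)\subseteq F\cdot\omega$. Thus every element of $V(2L)$ is the pullback of a rational form on $Y$, and in particular
\begin{equation}
\label{eq:trace}
\Tr_g\text{ is injective on }V(2L).
\end{equation}
On the other hand, the trace gives a decomposition $g_\ast\omega_X=\omega_Y\oplus\cF$, where $\cF=\ker(\Tr_g)$ has rank $\deg(g)-1$. If $\deg(g)>1$, then Lemma~\ref{lem:summand} provides a nonzero section of $\cF(2N)$. This is a nonzero element of $V(2L)$ with trace zero, contrary to \eqref{eq:trace}. We conclude that $\deg(g)=1$, that is, $F=\bC(X)$.
\end{proof}

\begin{rmk}
The bound $2$ is attained in every dimension. On an abelian variety with a symmetric theta divisor $\Theta$ the divisor $L=2\Theta$ is ample and globally generated, and the map defined by $|L|$ factors through the Kummer variety. This completes the proof of Theorem~\ref{thmABC:upper}.
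\end{rmk}

\end{document}
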